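\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\spt}{spt}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Hn}{\mathcal{H}^{n}}
\newcommand{\Cone}{\mathcal{C}}

\begin{document}
\title[Calibration from cyclical monotonicity]{Cyclical monotonicity suffices to calibrate optimal transportation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, McCann and Warren proved that the support of an optimal transportation plan maximizes mass in its homology class, for a pseudo-metric built from the cost and the two densities. We give a short proof by differentiating the cyclical monotonicity inequality along the support. It uses no duality, no optimal map, and no second derivatives except those of the cost.
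\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the calibration theorem of Kim, McCann and Warren \cite{KMW}, including the case of nonsmooth solutions.

Let $\rho$ and $\bar\rho$ be probability densities on $n$-dimensional manifolds $M$ and $\bar M$, and let $c:M\times\bar M\to\R$ be a cost. A measure $\gamma\ge0$ on $M\times\bar M$ with marginals $\rho$ and $\bar\rho$ is \emph{optimal} if it minimizes
\[
\int_{M\times\bar M}c\,d\gamma
\]
among all such measures. Writing $D\bar Dc$ for the matrix $(\partial^2c/\partial x^i\partial\bar x^j)$, Kim, McCann and Warren attach to these data the pseudo-metric
\begin{equation}\label{metric}
h=\frac{\lambda}{2}
\begin{pmatrix}0&-D\bar Dc\\-(D\bar Dc)^T&0\end{pmatrix},
\qquad
\lambda=\left(\frac{\rho(x)\bar\rho(\bar x)}{|\det D\bar Dc|}\right)^{1/n},
\end{equation}
and the $n$-form
\begin{equation}\label{form}
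\Phi=\tfrac12\big(\rho(x)\,dx+\bar\rho(\bar x)\,d\bar x\big).
\end{equation}
Their result, stated precisely as Theorem~\ref{th:main} below, is roughly the following.

\begin{theorem}
For a twisted, nondegenerate cost, the support of an optimal measure is calibrated by $\Phi$, and so has the largest $h$-mass in its homology class.
\end{theorem}

Calibrations \cite{HL} were carried over to indefinite metrics by Mealy \cite{Me}, and applied to Monge--Amp\`ere equations by Warren \cite{W}. The proof in \cite{KMW} reaches that setting through the optimal map. Kantorovich duality provides two semiconvex potentials, which generate optimal maps in both directions. Alexandrov's theorem differentiates these maps, and the Jacobian equation shows that their graph is calibrated at the points of differentiability. A second argument then deals with the part of the support that both maps miss. Harvey and Lawson \cite[\S14]{HL2} later gave an account in a smooth setting, again starting from the dual problem, and Bhattacharya, Warren and Weser \cite{BWW} compute the mean curvature of smooth Lagrangian submanifolds in this geometry. We know of no proof for nonsmooth solutions other than the original one.

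Here we stay on the support, whose tangent planes are needed in any case to state the theorem, and differentiate the cyclical monotonicity inequality along it. To second order, the inequality says that these planes are weakly spacelike and Lagrangian. To first order, it says that a point where a projection is nonsingular is the only point of the support in its fiber. The area formula then shows that $\rho\,dx$ and $\bar\rho\,d\bar x$ both restrict to $\gamma$ on the support. The $h$-volume is their geometric mean and $\Phi$ is their arithmetic mean, so the support is calibrated. Duality, semiconvexity, the existence of optimal maps, Alexandrov's theorem and the separate treatment of the singular part all drop out. We quote nothing from the theory of optimal transportation. From analysis we use only Lebesgue's density theorem and the basic facts about Lipschitz maps: extension, Rademacher's theorem and the area formula \cite{F}.

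Each step has antecedents. The parametrization in \S\ref{S:current} is that of McCann, Pass and Warren \cite{MPW}, after Minty \cite{Mi} and Alberti and Ambrosio \cite{AA}; it is also used in \cite{KMW}. The area formula is applied to both projections in \cite[\S4]{MPW}, assuming that an injective optimal map is already given. The spacelike Lagrangian nature of optimal graphs was found by Kim and McCann \cite{KM}. We deduce it from the classical fact that cyclically monotone linear maps are symmetric \cite[\S24]{R}. The use of discontinuous paths, and the reading of the twist condition as a statement about critical points of the two-point inequality, appear in McCann's survey \cite{Mc}. Champion and De Pascale \cite{CD} showed that monotonicity and twist force a plan onto a graph without recourse to potentials. Our contribution is the observation that, once one works on tangent planes of the support, the two Taylor expansions of Proposition~\ref{prop:key} supply everything the calibration requires.

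Section~\ref{S:mass} recalls the definition of mass, and Section~\ref{S:optimal} contains the proof.

\section{Mass and Orientation in an Indefinite Metric}\label{S:mass}

Let $N$ be a manifold with a metric $h$ of signature $(n,n)$. An $n$-plane, or a nonzero $n$-vector $\xi=v_1\wedge\dots\wedge v_n$ representing it, is \emph{spacelike} if $h$ is positive definite on the plane, and \emph{weakly spacelike} if $h$ is positive semidefinite there. In either case put
\[
\|\xi\|_h=\sqrt{\det\big(h(v_i,v_j)\big)}.
\]
Fix a space orientation, that is, an $n$-form $\tau$ which vanishes on no spacelike plane. Call $\xi$ \emph{positive} if it is spacelike and $\tau(\xi)>0$. Let $\Cone_p\subset\Lambda^nT_pN$ be the closure of the set of positive $n$-vectors at $p$.

Currents are de Rham currents with compact support in $N$. Two of them are \emph{homologous} if they differ by a boundary, in which case they agree on closed forms.

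\begin{definition}[Comass, calibration and mass \cite{KMW}]
A smooth $n$-form $\psi$ on $N$ has \emph{comass at least one} if
\begin{equation}\label{comass}
\psi(\xi)\ge\|\xi\|_h
\end{equation}
for all positive $\xi$ or, equivalently by continuity, on every $\Cone_p$. It is a \emph{calibration} if it is also closed. The \emph{mass} of an $n$-current $S$ is
\[
\|S\|_{(N,h)}=\inf\{S(\psi):\psi\text{ has comass at least one}\}.
\]
\end{definition}

The next lemma serves only to orient the support.

\begin{lemma}\label{lem:orient}
Let $G:T_pN\to\R^n$ be a linear surjection with $h$ negative definite on its kernel, and suppose that $G$ preserves the orientation of one positive $n$-vector. If $\xi$ is weakly spacelike, then exactly one of $\pm\xi$ lies in $\Cone_p$, namely the one whose orientation $G$ preserves.
\end{lemma}

\begin{proof}
Give $(\ker G)^\perp$ and $\ker G$ the inner products $h$ and $-h$. The weakly spacelike planes are the graphs of the linear maps $L:(\ker G)^\perp\to\ker G$ with $\|L\|\le1$, and the spacelike ones are those with $\|L\|<1$. Represent the graph of $L$ by the $n$-vector $\xi_L$ which $G$ sends to $e_1\wedge\dots\wedge e_n$. On the connected set $\|L\|<1$, the function $\tau(\xi_L)$ never vanishes and is somewhere positive, so it is positive throughout. Hence $\Cone_p=\{r\xi_L:r\ge0,\ \|L\|\le1\}$.
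\end{proof}

\section{The Calibration of Optimal Transportation}\label{S:optimal}

Let $M$ and $\bar M$ be oriented $n$-manifolds, possibly with boundary, carrying smooth positive probability densities $\rho$ and $\bar\rho$. Let $\pi$ and $\bar\pi$ be the projections of $M\times\bar M$ onto its factors. The cost $c$ is continuous on $M\times\bar M$ and smooth on an open subset $N$, whose complement is called the cut locus. On $N$ we assume:
\begin{enumerate}
\item[(A1)] the maps $\bar x\mapsto Dc(x,\bar x)$ and $x\mapsto\bar Dc(x,\bar x)$ are injective, for each fixed $x$ and each fixed $\bar x$ respectively;
\item[(A2)] $\det D\bar Dc\ne0$.
\end{enumerate}
The semiconcavity and superdifferentiability of $c$ assumed in \cite{KMW} will not be needed. Throughout, $\gamma$ is an optimal measure whose support $\Gamma$ is a compact subset of $N$, and $h$ is the metric \eqref{metric}.

\subsection{Fixing the orientation and the calibration}

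Following \cite{KMW}, we use product charts on $N$ in which $x$ is positively oriented and $\bar x$ is chosen so that $\det(-D\bar Dc)>0$. The changes of $x$ and of $\bar x$ between such charts have positive Jacobians. Therefore
\[
\sigma=\rho(x)\,dx,\qquad\bar\sigma=\bar\rho(\bar x)\,d\bar x,\qquad\Phi=\tfrac12(\sigma+\bar\sigma)
\]
are well defined closed $n$-forms on $N$. The space orientation $\tau$ is patched together from the local forms $(dx+d\bar x)/2$, so it is a combination of $\sigma$ and $\bar\sigma$ with positive coefficients.

It is convenient to keep the metric unsymmetrized. For tangent vectors $v=(V,\bar V)$ and $w=(W,\bar W)$ put
\[
b(v,w)=-\lambda\,V^T(D\bar Dc)\,\bar W,
\]
so that $h$ is the symmetric part of $b$. (The planes on which $b$ is symmetric are the Lagrangian planes of \cite{KM}.) By the product rule for determinants and the choice of $\lambda$,
\begin{equation}\label{det}
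\det\big(b(v_i,v_j)\big)=\sigma(\xi)\,\bar\sigma(\xi)\qquad\text{for }\xi=v_1\wedge\dots\wedge v_n.
\end{equation}
This gives the inequality of \cite{Me,W,KMW} at once.

\begin{proposition}\label{prop:cal}
The form $\Phi$ is a calibration, and $\sigma,\bar\sigma\ge0$ on each $\Cone_p$.
\end{proposition}

\begin{proof}
Let $\xi$ be spacelike with $\|\xi\|_h=1$, and take the $v_i$ orthonormal. Then $(b(v_i,v_j))$ is the identity plus a skew matrix. The nonzero eigenvalues of the latter come in pairs $\pm\sqrt{-1}\,a_k$ with $a_k$ real, so $\sigma(\xi)\bar\sigma(\xi)=\prod(1+a_k^2)\ge1$. Thus $\sigma(\xi)$, $\bar\sigma(\xi)$ and $\tau(\xi)$ share a strict sign. When it is positive, $\Phi(\xi)\ge\sqrt{\sigma(\xi)\bar\sigma(\xi)}\ge1$.
\end{proof}

\subsection{What happens along a tangent plane}

Optimality enters only through the cyclical monotonicity of $\Gamma$: for points $p_k=(x_k,\bar x_k)\in\Gamma$, indexed by $k$ modulo $m\ge2$,
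\begin{equation}\label{cyclic}
\sum_{k}\big[c(x_k,\bar x_{k+1})-c(x_k,\bar x_k)\big]\ge0.
\end{equation}
We recall the standard proof \cite{GM}. If the sum were negative, it would remain so as each $p_k$ ranged over a small neighborhood $U_k$. Let $\gamma_k=\gamma|_{U_k}/\gamma(U_k)$. For small $\varepsilon>0$, the measure $\gamma+\varepsilon\sum_k(\pi_\#\gamma_k\otimes\bar\pi_\#\gamma_{k+1}-\gamma_k)$ would be nonnegative, have the same marginals as $\gamma$, and cost less.

Call $v\in T_pN$ a \emph{velocity} of $\Gamma$ at $p$ if, in coordinates, there are points $p(t)\in\Gamma$ with $p(t)=p+tv+o(t)$ as $t\downarrow0$. They need not depend continuously on $t$.

\begin{proposition}\label{prop:key}
Let $P$ be an $n$-plane consisting of velocities of $\Gamma$ at a point $p=(x,\bar x)\in\Gamma$.
\begin{enumerate}
\item[(i)] If $\sigma|_P\ne0$, then $p$ is the only point of $\Gamma$ in $\pi^{-1}(x)$. If $\bar\sigma|_P\ne0$, it is the only point of $\Gamma$ in $\bar\pi^{-1}(\bar x)$.
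\item[(ii)] The form $b$ is symmetric and positive semidefinite on $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $q=(x,\bar y)\in\Gamma$, and let $p(t)=(x(t),\bar x(t))\in\Gamma$ have velocity $(V,\bar V)\in P$. Applying \eqref{cyclic} to the two points $p(t)$ and $q$ gives
\begin{align*}
0&\le\big[c(x(t),\bar y)-c(x,\bar y)\big]-\big[c(x(t),\bar x(t))-c(x,\bar x(t))\big]\\
&=t\,\big(Dc(q)-Dc(p)\big)\cdot V+o(t).
\end{align*}
If $\sigma|_P\neq0$, then $V$ ranges over all of $T_xM$. Hence $Dc(q)=Dc(p)$, and $q=p$ by (A1). For the second assertion, exchange the two factors.

(ii) Take $v_1,\dots,v_m\in P$, apply \eqref{cyclic} to points $p+tv_k+o(t)$ of $\Gamma$, and expand $c$ to second order about $p$. Terms which depend on only one of the two factors cancel around the cycle, leaving the mixed second derivatives. Dividing by $t^2$ and letting $t\downarrow0$, we obtain
\[
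\sum_kb(v_k,v_{k+1}-v_k)\le0.
\]
The cycle $0,v$ gives $b(v,v)\ge0$. Next let the $v_k$ run around the triangle with vertices $0,v,w\in P$, dividing each side into more and more equal steps. A side from $u$ to $u'$ contributes $\frac12b(u+u',u'-u)$ in the limit, so
\[
0\ge b(v,v)+b(v+w,w-v)-b(w,w)=b(v,w)-b(w,v).
\]
Exchanging $v$ and $w$ gives equality.
\end{proof}

\subsection{The support as a current}\label{S:current}

We now construct the current that appears in the theorem, as in \cite{MPW,KMW}. Let $\Hn$ be the Hausdorff measure of an auxiliary Riemannian metric on $N$.

\begin{proposition}\label{prop:current}
The set $\Gamma$ is $n$-rectifiable and $\Hn(\Gamma)<\infty$. At $\Hn$-almost every $p\in\Gamma$ its tangent plane consists of velocities, and exactly one orientation of this plane lies in $\Cone_p$.
\end{proposition}

\begin{proof}
By (A2) and a linear change of $\bar x$, each point of $\Gamma$ has a compact convex product neighborhood $K\subset N$ on which $\|D\bar Dc+I\|\le\frac12$. Finitely many of these cover $\Gamma$. For two points $(x,\bar x)$ and $(x+X,\bar x+\bar X)$ of $\Gamma\cap K$, inequality \eqref{cyclic} gives
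\[
0\le-\int_0^1\!\!\int_0^1X^TD\bar Dc(x+sX,\bar x+t\bar X)\,\bar X\,ds\,dt\le X\cdot\bar X+\tfrac12|X||\bar X|,
\]
whence $|X+\bar X|^2\ge\frac12(|X|^2+|\bar X|^2)$. So $G(x,\bar x)=x+\bar x$ is a bi-Lipschitz map of $\Gamma\cap K$ onto a compact set $E\subset\R^n$. This proves the first assertion.

Extend the inverse to a Lipschitz map $f:\R^n\to\R^{2n}$. At almost every $z\in E$, the map $f$ is differentiable and $E$ has density one. Given $e\in\R^n$, there are then points $z+te+o(t)$ in $E$. Their images under $f$ show that $Df(z)e$ is a velocity of $\Gamma$ at $p=f(z)$, and that $G(Df(z)e)=e$. The range of $Df(z)$, which is the tangent plane, is therefore an $n$-plane of velocities. It is weakly spacelike by Proposition~\ref{prop:key}(ii). Finally, $h$ is negative definite on $\ker G=\{(V,-V)\}$, and the diagonal $\{(V,V)\}$ is positive when oriented by $G$. By Lemma~\ref{lem:orient}, $\partial_1f\wedge\dots\wedge\partial_nf$ lies in $\Cone_p$ and its negative does not.
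\end{proof}

From now on $\xi(p)\in\Cone_p$ denotes the tangent $n$-vector to $\Gamma$ of unit Riemannian length, and
\[
T(\psi)=\int_\Gamma\psi(\xi)\,d\Hn.
\]
The part of this integral over $\Gamma\cap K$ is $\int_Ef^*\psi$, so $T$ is the current defined in \cite{KMW}.

\subsection{The current $T$ maximizes mass}

Since $\sigma(\xi)\ge0$, the area formula \cite[3.2.5]{F}, applied in each chart to the Lipschitz map $\pi\circ f$, states that
\begin{equation}\label{area}
\int_A\sigma(\xi)\,d\Hn=\int_M\#\big(A\cap\pi^{-1}(x)\big)\,\rho(x)\,dx
\end{equation}
for every Borel set $A\subset\Gamma$. The same holds for $\bar\sigma$, $\bar\pi$ and $\bar\rho$.

\begin{lemma}\label{lem:plan}
As measures on $\Gamma$, we have $\sigma(\xi)\,\Hn=\gamma=\bar\sigma(\xi)\,\Hn$.
\end{lemma}

\begin{proof}
Let $Z\subset\Gamma$ consist of a Borel null set outside which Proposition~\ref{prop:current} applies, together with the points where $\sigma(\xi)=0$. By \eqref{area} with $A=Z$, almost every fiber of $\pi$ misses $Z$. Such a fiber contains at most one point of $\Gamma$, by Proposition~\ref{prop:key}(i). As $\pi_\#\gamma=\rho$, it follows that $\Gamma\cap\pi^{-1}(\pi(p))=\{p\}$ for $\gamma$-almost every $p$. For any $A$, the right side of \eqref{area} is therefore
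\[
\int_\Gamma\#\big(A\cap\pi^{-1}(\pi(p))\big)\,d\gamma(p)=\gamma(A).
\]
The proof for $\bar\sigma$ is the same.
\end{proof}

We can now prove the theorem of Kim, McCann and Warren.

\begin{theorem}\label{th:main}
Let $\rho,\bar\rho$ be smooth positive probability densities, and let the continuous cost $c$ be smooth and satisfy {\rm(A1)} and {\rm(A2)} on $N$. Let $\gamma$ be an optimal measure with compact support in $N$, and $T$ the current carried by that support. Then $\|T\|_{(N,h)}=T(\Phi)=1$, and
\[
\|S\|_{(N,h)}\le\|T\|_{(N,h)}
\]
for every compactly supported $n$-current $S$ homologous to $T$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:key}(ii), $h=b$ on almost every tangent plane of $\Gamma$, so \eqref{det} gives $\|\xi\|_h^2=\sigma(\xi)\bar\sigma(\xi)$. By Lemma~\ref{lem:plan}, both factors equal $d\gamma/d\Hn$. Hence
\begin{equation}\label{calibrated}
\|\xi\|_h=\Phi(\xi)=\frac{d\gamma}{d\Hn}\qquad\Hn\text{-almost everywhere on }\Gamma.
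\end{equation}
Let $\psi$ have comass at least one. Since $\xi(p)\in\Cone_p$, inequality \eqref{comass} yields
\[
T(\psi)\ge\int_\Gamma\|\xi\|_h\,d\Hn=T(\Phi)=1.
\]
By Proposition~\ref{prop:cal}, $\Phi$ is itself such a form, so $\|T\|_{(N,h)}=T(\Phi)$. It is also closed, so $\|S\|_{(N,h)}\le S(\Phi)=T(\Phi)$.
\end{proof}

The optimal map comes out as a by-product. The proof of Lemma~\ref{lem:plan} shows that over almost every $x$ the set $\Gamma$ has exactly one point $(x,F(x))$. Thus $\gamma=(\mathrm{Id}\times F)_\#\rho$, and $\Gamma$ is the closure of the graph of $F$. As in \cite{KMW}, we also obtain:

\begin{corollary}
Wherever $\Gamma$ is a spacelike $C^1$ submanifold of dimension $n$ in the interior of $N$, its first variation of volume vanishes; that is, it has zero mean curvature in the weak sense.
\end{corollary}

\begin{proof}
Deform $\Gamma$ by the flow of a vector field compactly supported in such a region. For short times the tangent $n$-vectors there stay positive, and the integral of $\Phi$ is unchanged. This integral bounds the $h$-volume from above, with equality at time zero by \eqref{calibrated}.
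\end{proof}

\begin{remark}
Formula \eqref{calibrated} says that $\gamma$ is the $h$-volume measure of its own support, and in this form the result needs no compactness. Suppose only that $\gamma$ is optimal with finite cost and that $\gamma(N)=1$. Put $\Gamma=N\cap\spt\gamma$ and use countably many charts in \S\ref{S:current}. Lemma~\ref{lem:plan} and \eqref{calibrated} hold with the same proofs. Each compact $A\subset\Gamma$ then carries a current of mass $\gamma(A)$ which maximizes mass in its homology class.
\end{remark}

\end{document}
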